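\documentclass[a4paper,DIV=13,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\innt}{int}

\title{Symmetric lattice points of monotone polytopes}
\author{Claude}
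\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice point of a polytope $P$ is called symmetric if its negative
lies in $P$ as well. Ewald conjectured in 1988 that the symmetric points
of a monotone, that is, smooth and reflexive polytope contain a basis of
the lattice. Payne and McDuff pointed out that even the existence of a
single nonzero symmetric point was unknown.

We prove that such a point exists in every monotone polytope of every
dimension. More precisely, if $P$ has $r$ facets, then the volume of
$P\cap -P$ exceeds $e^{r/400}$. It follows that the number of symmetric
points grows exponentially with the dimension, and that a fixed positive
proportion of a lattice basis can be chosen among them.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords:} toric Fano manifold, monotone polytope,
Ewald's conjecture, sections of the cube.

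\noindent\textbf{Mathematics Subject Classification 2020:}
Primary: 52B20; Secondary: 14M25, 14J45, 11H06, 52A40.}

\tableofcontents

\section{Introduction}

Throughout, $M$ and $N$ are dual lattices of rank $n\ge1$. Volumes in
$M_\R=M\otimes\R$ are scaled so that $M$ has covolume one, and $\log$ is
the natural logarithm.

\subsection{Ewald's conjecture predicts symmetry}

A lattice polytope $P\subset M_\R$ is \emph{monotone} if it is smooth and
reflexive. These are the anticanonical polytopes of toric Fano manifolds,
or equally the moment polytopes of monotone symplectic toric manifolds.
Their duals are the smooth Fano polytopes. The set of \emph{symmetric
points} of $P$, also known as its Ewald set, is
\[
  \cE(P):=P\cap(-P)\cap M .
\]
Ewald \cite[Conjecture~2]{Ewald} conjectured that every smooth Fano
polytope fits into the cube $[-1,1]^n$ in suitable lattice coordinates.
Dually, $\cE(P)$ should contain a basis of $M$.

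The same set governs other problems. Payne \cite{Payne} met the body
$P\cap-P$ when studying Frobenius splittings of the diagonal, and McDuff
\cite{McDuff} used symmetric points to displace Lagrangian torus fibres.
Both drew attention to the first obstacle on the way to the conjecture,
see \cite[Remark~4.6]{Payne} and \cite[Section~1]{McDuff}:
\begin{center}
\emph{Does every monotone polytope have a symmetric point other than
the origin?}
\end{center}
The question is recalled in \cite[Section~1]{CPS} and, recently, in
\cite{Tu}. Smoothness is essential, since the reflexive triangle
$\conv(e_1,e_2,-e_1-e_2)$ has no such point.

\subsection{What is known}

In small dimensions one can use the classification. \O bro \cite{Obro}
verified Ewald's conjecture by computer for $n\le7$. Computations of
\O bro and Paffenholz, reported in \cite[Section~3.4]{Brendel}, give a
symmetric point on every facet for $n\le9$.

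In arbitrary dimension, the closest work is that of Crespo, Pelayo, and
Santos. They prove the conjecture for \emph{deeply monotone} polytopes,
those which contain the unit parallelepiped at each vertex
\cite[Theorem~4.14]{CPS}, and they extend McDuff's study of bundles. The
hypothesis allows an induction, because it keeps the faces smooth when
they are pushed one step inwards. For general $P$ the pushed faces are
singular.

They also compute the minimum $E_{\min}(n)$ of $\#\cE(P)$ over all
monotone $n$-polytopes for $n\le 7$, obtaining $3,7,13,27,59,117,243$.
They observe that these numbers appear to grow exponentially, and they
bound the rate from above by $9^{1/3}$. No lower bound beyond the trivial
$E_{\min}(n)\ge1$ was available for general~$n$.

\subsection{Symmetric points always exist}

Our main result answers the question of Payne and McDuff and confirms the
exponential growth.

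\begin{theorem}\label{thm-main}
Let $P$ be a monotone polytope with $r$ facets. Then
\[
  \vol(P\cap -P)>e^{r/400}
  \qquad\text{and}\qquad
  \#\cE(P)\ \ge\ 2\big\lceil e^{r/400}\big\rceil-1\ \ge\ 3 .
\]
\end{theorem}

Since $r>n$, this yields a positive proportion of the basis that Ewald
asks for.

\begin{theorem}\label{thm-basis}
Let $P$ be a monotone polytope of dimension $n$.
\begin{enumerate}
\item\label{item-basis}
There is a basis of $M$ of which $d>n/4000$ members lie in $\cE(P)$.
Dually, every smooth Fano polytope is unimodularly equivalent to one
contained in $[-1,1]^d\times\R^{n-d}$ for some $d>n/4000$.
\item\label{item-dilate}
For each integer $j\ge1$, the lattice points of $j(P\cap-P)$ span a
subspace of dimension greater than $\big(1-1/\log_2(j+1)\big)\,n$.
\end{enumerate}
\end{theorem}

We do not prove the full conjecture, which is the case $d=n$ of
\ref{item-basis}. We have not tried to optimise the constants.

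\subsection{One facet at a time}

The body $K=P\cap-P$ is cut out by the inequalities
$|\langle\rho,u\rangle|\le1$, where $\rho$ runs through the primitive
facet normals. By integrality, a lattice point in the interior of $2K$
already lies in $K$. So the question is settled by Minkowski's theorem
once we know that $\vol K>1$.

To estimate the volume, we attach three numbers to each facet. The first
is the proportion $p_\rho$ of vertices lying on it. The second,
$\Lambda_\rho$, measures on a logarithmic scale how large the coordinates
of $\rho$ are in the bases given by the other vertices. In
Section~\ref{sec-slopes} we bound $\Lambda_\rho$ in terms of $p_\rho$
alone, by summation by parts along the edges of $P$. The third number is
the leverage $\mu_\rho$ of $\rho$ among all facet normals.
Section~\ref{sec-gram} bounds the Gram determinant of the normals in terms
of these numbers, and Section~\ref{sec-volume} passes from the determinant
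to the volume. The result is a lower bound for $\log\vol K$ with one
summand for each facet, and every summand turns out to exceed $1/400$.
Both theorems are deduced in Section~\ref{sec-points}.

Finding small lattice points from a Gram determinant and a section of the
cube is the method of Vaaler \cite{Vaaler} and Bombieri--Vaaler
\cite{BV}. The input specific to monotone polytopes is contained in
Propositions~\ref{prop-slopes} and~\ref{prop-gram}.

As the threshold $\vol K>1$ is a fixed one, constants matter. The proof
needs a few explicit inequalities in one variable. They are established
in Section~\ref{sec-numerics} and require no more than a pocket
calculator. The monotone pentagon accompanies the argument in
Examples~\ref{ex-1}, \ref{ex-2}, and~\ref{ex-3}.

\section{Heights and slopes}\label{sec-slopes}

In this section we look at the edge graph of $P$ from the viewpoint of a
single facet. The edges can be steep over this facet, but we will see
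that this is rare.

\subsection{Basic notation}

Let $\Sigma(1)\subset N$ be the set of primitive inner facet normals of
$P$, and put $r=\#\Sigma(1)$. Reflexivity means that
\[
  P=\{u\in M_\R \mid \langle\rho,u\rangle\ge-1
      \text{ for all }\rho\in\Sigma(1)\}.
\]
Let $V$ be the set of vertices. For $w\in V$, denote by
$\sigma_w\subset\Sigma(1)$ the set of normals of the facets through $w$.
Smoothness means that each $\sigma_w$ is a basis of $N$. The dual basis
$u_1^w,\dots,u_n^w$ of $M$ consists of the primitive directions of the
edges leaving $w$, and
\begin{equation}\label{eq-vertex}
  w=-(u_1^w+\dots+u_n^w).
\end{equation}
This is called the vertex-Fano condition in \cite{McDuff}.

\begin{definition}
Let $\rho\in\Sigma(1)$ and $w\in V$. The \emph{height} of $w$ is
$y_\rho(w):=1+\langle\rho,w\rangle\in\Z_{\ge0}$. The \emph{slopes} at $w$
are the integers $a_i:=\langle\rho,u_i^w\rangle$, that is, the coordinates
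of $\rho$ in the basis $\sigma_w$. We put
\[
  W_\rho(w):=\sum_{i=1}^n a_i^2,\qquad
  p_\rho:=\frac{\#\{w\mid \rho\in\sigma_w\}}{\#V},\qquad
  \Lambda_\rho:=\frac1{\#V}\sum_{w:\ \rho\notin\sigma_w}
                 \log\big(1+W_\rho(w)\big).
\]
\end{definition}

Note that $\rho\in\sigma_w$ if and only if $y_\rho(w)=0$. Every vertex
lies on $n$ facets, so
\begin{equation}\label{eq-sum-p}
  \sum_{\rho\in\Sigma(1)}p_\rho=n.
\end{equation}
There is no dimension-free bound on the individual numbers $W_\rho(w)$.
For the simplex of $\PP^n$, the vertex opposite to the facet has
$W_\rho(w)=n$.

\begin{example}\label{ex-1}
The monotone pentagon has the normals $\pm(1,0)$, $\pm(0,1)$, $(1,1)$ and
the vertices
\[
 (-1,0),\quad(0,-1),\quad(1,-1),\quad(1,1),\quad(-1,1).
\]
For $\rho=(1,1)$ their heights are $0,0,1,3,1$. The slopes are $(1,-1)$ at
height one and $(-1,-1)$ at height three. Thus $p_\rho=2/5$ and
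$\Lambda_\rho=\frac35\log3$.
\end{example}

\subsection{Summation by parts}

For the rest of Section~\ref{sec-slopes} we fix $\rho$ and drop it from
the notation. Let $V_0$ be the set of vertices of height zero. By
\eqref{eq-vertex}, the slopes at any vertex satisfy
\begin{equation}\label{eq-rowsum}
  a_1+\dots+a_n=1-y(w).
\end{equation}
Call an edge $e$ \emph{sloped} if its endpoints have different heights
$y_e^-<y_e^+$. It then has a slope $a_e\ge1$ at its lower end and the slope
$-a_e$ at its upper end. Its lattice length is at least one, so
\begin{equation}\label{eq-length}
  y_e^+\ge y_e^-+a_e.
\end{equation}
At a vertex $w\in V_0$, the normal $\rho$ belongs to the basis $\sigma_w$.
Hence exactly one sloped edge leaves $w$, and its slope is one.

\begin{lemma}\label{lem-parts}
For every function $\chi\colon\Z_{\ge0}\to\R$ we have
\[
  \chi(0)\,\#V_0=\sum_{w\notin V_0}\big(y(w)-1\big)\,\chi(y(w))
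     +\sum_{e\text{ sloped}}a_e\big(\chi(y_e^-)-\chi(y_e^+)\big).
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq-rowsum} by $\chi(y(w))$ and sum over $V$. On the left,
collect the two terms belonging to each edge.
\end{proof}

\begin{corollary}\label{cor-third}
We have $p\ge1/3$.
\end{corollary}

\begin{proof}
Taking $\chi=1$ shows that at most $\#V_0$ vertices have height two or
more. At a vertex of height one, the slopes add up to zero and do not all
vanish. So some edge leads from there down to $V_0$. Only $\#V_0$ sloped
edges meet $V_0$, hence there are at most $\#V_0$ vertices of height one.
\end{proof}

Together with \eqref{eq-sum-p}, this recovers Casagrande's bound $r\le3n$
from \cite{Casagrande} in the smooth case.

\subsection{Steep vertices are rare}

We will apply Lemma~\ref{lem-parts} with a decreasing function $\chi$. The
term $\log(1+W(w))$ is split between $w$ and the edges through $w$. This
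is done by means of
\[
  g(t):=\begin{cases} t & \text{for }0\le t\le1,\\
                      1+\log t & \text{for }t\ge1.\end{cases}
\]
The function $g$ is increasing and concave with $g(0)=0$, hence
subadditive, and $1+\log t\le g(t)\le t$ for $t>0$. Consequently, for all
$c>0$ and $W_i\ge0$,
\begin{equation}\label{eq-split}
  \log\Big(1+\sum_i W_i\Big)\le\log c-1+\frac1c+\sum_i g(W_i/c).
\end{equation}

\begin{lemma}\label{lem-edge}
For all $t>0$ we have
$\ g(t^2)+\dfrac{t^2}{(1+t)^2}\le 2.55\,\dfrac{t^2}{1+t}$.
\end{lemma}

\begin{proof}
Divide the left hand side by $t^2/(1+t)$. For $t\le1$ the quotient is
$1+t+1/(1+t)\le 5/2$. For $t\ge1$ put $s=1/t$ and use $2\log t\le t-1/t$.
The quotient is then at most
\[
  1+2s-s^3+\frac{s}{1+s}\ \le\ \frac54+\frac94s-s^3
  \ \le\ \frac{5+3\sqrt3}{4}\ <\ 2.55,
\]
where we have used $s/(1+s)\le(1+s)/4$.
\end{proof}

\begin{definition}\label{def-admissible}
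Consider real numbers $A,B,\eta$ and $c,\beta>0$, and put
\[
  \chi(0):=\chi(1):=A,\qquad
  \chi(y):=\eta+\frac{2.55}{y+\beta}\quad\text{for } y\ge2.
\]
We call $(A,B,c,\beta,\eta)$ \emph{admissible} if
\begin{enumerate}
\item\label{adm-1}
$\log c-1+1/c\le B$,
\item\label{adm-2}
$2\log(y+\beta)-1+(y+\beta)^{-2}\le B+(y-1)\chi(y)$ for all integers
$y\ge2$, and
\item\label{adm-3}
$\chi(a+1)+\dfrac{a}{(a+1+\beta)^2}
  +\dfrac1a\,g\Big(\dfrac{a^2+a}{c}\Big)\le A$ for all integers $a\ge1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-charge}
If $(A,B,c,\beta,\eta)$ is admissible, then $\Lambda\le Ap+B(1-p)$.
\end{lemma}

\begin{proof}
Let $w$ be a vertex of height $y\ge2$. We apply \eqref{eq-split} with
$(y+\beta)^2$ in place of $c$. By \ref{adm-2},
\begin{equation}\label{eq-high}
  \log(1+W(w))\le B+(y-1)\chi(y)
     +\sum_i g\Big(\frac{a_i^2}{(y+\beta)^2}\Big).
\end{equation}
Now let $w$ have height one. Each descending edge ends in $V_0$, so all
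negative slopes at $w$ equal $-1$. By \eqref{eq-rowsum}, their number is
the sum of the positive slopes. Thus $W(w)=\sum_{a_i>0}(a_i^2+a_i)$, and
\eqref{eq-split} together with \ref{adm-1} gives
\begin{equation}\label{eq-low}
  \log(1+W(w))\le B+\sum_{a_i>0}g\Big(\frac{a_i^2+a_i}{c}\Big).
\end{equation}

We charge each term $g(\dots)$ in \eqref{eq-high} and \eqref{eq-low} to
the edge leaving $w$ in the direction $u_i^w$. Only sloped edges receive a
nonzero charge. We claim that the total charge of such an edge $e$, with
$a=a_e$, is at most $a\big(\chi(y_e^-)-\chi(y_e^+)\big)$. In checking this
we use \eqref{eq-length} and the fact that $\chi$ decreases for $y\ge2$.
\begin{itemize}
\item
If $y_e^-\ge2$, put $t=a/(y_e^-+\beta)$. The charge is at most
$g(t^2)+t^2/(1+t)^2$, whereas
\[
  a\big(\chi(y_e^-)-\chi(y_e^+)\big)
  \ge a\big(\chi(y_e^-)-\chi(y_e^-+a)\big)=2.55\,\frac{t^2}{1+t}.
\]
So Lemma~\ref{lem-edge} applies.
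\item
If $y_e^-=1$, the charge is at most
$g\big((a^2+a)/c\big)+a^2/(a+1+\beta)^2$. By \ref{adm-3}, this is at most
$a\big(A-\chi(a+1)\big)\le a\big(\chi(1)-\chi(y_e^+)\big)$.
\item
If $y_e^-=0$ and $y_e^+\ge2$, then $a=1$ and the charge is at most
$(2+\beta)^{-2}$. By \ref{adm-3}, this is at most
$A-\chi(2)\le\chi(0)-\chi(y_e^+)$.
\item
If $y_e^-=0$ and $y_e^+=1$, the charge is zero and $\chi(0)=\chi(1)$.
\end{itemize}
This proves the claim. Summing \eqref{eq-high} and \eqref{eq-low} over all
vertices of positive height and applying Lemma~\ref{lem-parts}, we obtain
\[
  \sum_{w\notin V_0}\log(1+W(w))\le B\,\#(V\setminus V_0)+A\,\#V_0.
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prop-slopes}
For every facet of every monotone polytope,
\[
  \Lambda_\rho\le\min\{\,0.44+1.3\,p_\rho,\ \ 1.09+0.05\,p_\rho\,\}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem-admissible} below provides admissible tuples with
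$(A,B)=(1.74,\,0.44)$ and with $(A,B)=(1.14,\,1.09)$. Apply
Lemma~\ref{lem-charge} to both.
\end{proof}

\section{The Gram determinant of the fan}\label{sec-gram}

Next we let the facets interact. Write the normals as column vectors with
respect to some basis of $N$, and define
\[
  S:=\sum_{\rho\in\Sigma(1)}\rho\,\rho^{T},\qquad
  \mu_\rho:=\rho^TS^{-1}\rho .
\]
The matrix $S$ is positive definite. Neither $\det S$ nor the
\emph{leverages} $\mu_\rho$ depend on the basis. Since $S-\rho\rho^T$ is
positive semidefinite, we have $0<\mu_\rho\le1$. Taking the trace of
$S^{-1}S$ gives
\begin{equation}\label{eq-sum-mu}
  \sum_{\rho\in\Sigma(1)}\mu_\rho=n.
\end{equation}

For each vertex $w$, Hadamard's inequality bounds $\log\det S$ by
$\sum_{\rho\notin\sigma_w}\log(1+W_\rho(w))$. This is too weak for our
purpose. We need a version in which each summand is weighted by its
leverage.

\begin{lemma}\label{lem-log}
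For $x\ge1$ we have
$\ \log x\le\big(1-\frac1x\big)\big(\log(x+2)+\frac1{10}\big)$.
\end{lemma}

\begin{proof}
Put $D(x)=\log x-2(x-1)/(x+1)$. Then $D(1)=0$, and for $x\ge1$
\[
  0\le D'(x)=\frac{(x-1)^2}{x(x+1)^2}\le\frac1{10}.
\]
Indeed, with $z=x-1$ we have $x(x+1)^2-10(x-1)^2=z(z^2-5z+8)+4>0$. Hence
$0\le D(x)\le(x-1)/10$. The inequality $D(1+2/x)\ge0$ says that
$\log(1+2/x)\ge2/(x+1)$. Therefore, for $x>1$,
\[
  \frac{x\log x}{x-1}-\log(x+2)
  =\frac{\log x}{x-1}-\log\Big(1+\frac2x\Big)
  \le\frac{D(x)}{x-1}\le\frac1{10}. \qedhere
\]
\end{proof}

Let us put $\varepsilon(\mu):=0.1$ for $\mu\le1/2$ and
$\varepsilon(\mu):=0.225$ for $\mu>1/2$.

\begin{proposition}\label{prop-gram}
For every vertex $w$,
\begin{equation}\label{eq-gram-vertex}
  \log\det S\le\sum_{\rho\notin\sigma_w}\mu_\rho
    \Big(\log\big(1+W_\rho(w)\big)+\varepsilon(\mu_\rho)-\log\mu_\rho\Big).
\end{equation}
Consequently,
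\begin{equation}\label{eq-gram}
  \log\det S\le\sum_{\rho\in\Sigma(1)}\mu_\rho
    \Big(\Lambda_\rho+(1-p_\rho)
       \big(\varepsilon(\mu_\rho)-\log\mu_\rho\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We work in the basis $\sigma_w$. Let $R$ be the $(r-n)\times n$ matrix
whose rows are the normals $\rho\notin\sigma_w$. Then $S=I+R^TR$. The
matrix $G:=I+RR^T$ has the same determinant as $S$, and
$G^{-1}=I-RS^{-1}R^T$.

Fix $\rho\notin\sigma_w$ and abbreviate $W=W_\rho(w)$ and $\mu=\mu_\rho$.
The diagonal entries belonging to $\rho$ are
\[
  G_{\rho\rho}=1+W\qquad\text{and}\qquad (G^{-1})_{\rho\rho}=1-\mu .
\]
Choose an orthonormal basis of eigenvectors of $G$, with eigenvalues
$x_j\ge1$. Let $\theta_j$ be the square of the $\rho$-th entry of the
$j$-th eigenvector. Then
\[
  \sum_j\theta_j=1,\qquad \sum_j\theta_jx_j=1+W,\qquad
  \sum_j\theta_j/x_j=1-\mu .
\]
So the numbers $\nu_j:=\theta_j(1-1/x_j)/\mu$ are nonnegative, add up to
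one, and satisfy $\sum_j\nu_jx_j=W/\mu$. By Lemma~\ref{lem-log} and the
concavity of the logarithm,
\[
  (\log G)_{\rho\rho}=\sum_j\theta_j\log x_j
  \le\mu\sum_j\nu_j\big(\log(x_j+2)+0.1\big)
  \le\mu\big(\log(W+2\mu)-\log\mu+0.1\big).
\]

If $\mu\le1/2$, then $\log(W+2\mu)\le\log(1+W)$. If $\mu>1/2$, we use
$(1+W)(1-\mu)\ge1$, which follows from the three sums above by the
Cauchy--Schwarz inequality. It gives
\[
  \log(W+2\mu)-\log(1+W)\le\frac{2\mu-1}{1+W}\le(2\mu-1)(1-\mu)\le\frac18 .
\]
In both cases $(\log G)_{\rho\rho}$ is at most the $\rho$-th summand of
\eqref{eq-gram-vertex}. As $\log\det G$ is the trace of $\log G$, this
proves \eqref{eq-gram-vertex}. Finally, $\det S$ and the leverages do not
depend on $w$, so averaging over $V$ yields \eqref{eq-gram}.
\end{proof}

\begin{example}\label{ex-2}
For the pentagon, $S=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$.
The normal $(1,1)$ has leverage $1/2$, and each of the other four has
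leverage $3/8$. At the vertex $w=(1,1)$, inequality
\eqref{eq-gram-vertex} reads $\log8=2.079\ldots\le2.276\ldots$
\end{example}

\section{The volume of the symmetric part}\label{sec-volume}

We turn to the body
\[
  K:=P\cap-P=\{u\in M_\R\mid |\langle\rho,u\rangle|\le1
      \text{ for all }\rho\in\Sigma(1)\}.
\]
Up to a linear map, it is a central section of the cube $[-1,1]^r$.
Vaaler's theorem \cite{Vaaler} thus gives
$2\log\vol K\ge n\log4-\log\det S$. We will prove a variant that is
stronger when the leverages are small.

\subsection{Softening the facets}

The following lemma is an instance of Kanter's comparison of peakedness
\cite{Kanter}, on which Vaaler's proof is based. We include the short
argument. It uses Pr\'ekopa's theorem \cite{Prekopa}: integrating a
log-concave function over some of its variables leaves a log-concave
function of the others.

\begin{lemma}\label{lem-soft}
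For each $\rho\in\Sigma(1)$, let $f_\rho\colon\R\to[0,1]$ be even and
log-concave with $\int_\R f_\rho=2$. Then
\[
  \vol K\ge\int_{M_\R}\ \prod_{\rho\in\Sigma(1)}
       f_\rho(\langle\rho,u\rangle)\,du .
\]
\end{lemma}

\begin{proof}
The indicator function $\mathbf 1$ of $[-1,1]$ satisfies the same
assumptions. So it suffices to show that replacing a single $f_\rho$ by
$\mathbf 1$ does not decrease the integral.

Write the integral as $\int_\R h(t)f_\rho(t)\,dt$, where $h(t)$ is the
integral of the other factors over the hyperplane
$\langle\rho,u\rangle=t$. The other normals span $N_\R$, and integrable
log-concave functions decay exponentially, so $h$ is finite. It is even
and log-concave, hence nonincreasing in $|t|$. Therefore
\[
  \int_\R h\cdot(\mathbf 1-f_\rho)
  =\int_\R\big(h-h(1)\big)\cdot(\mathbf 1-f_\rho)\ge0,
\]
since both factors are nonnegative on $[-1,1]$ and nonpositive outside.
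\end{proof}

We use the weights $\exp(-|t|^q)$, familiar from the work of Meyer and
Pajor \cite{MP}, and let the exponent depend on the leverage. Put
\[
  \varphi(\mu):=\begin{cases}
     1.013\,\mu^2 & \text{for }\mu\le1/2,\\
     0.804\,\mu^{3/2} & \text{for }\mu>1/2.\end{cases}
\]

\begin{proposition}\label{prop-volume}
We have
$\ 2\log\vol K\ge n\log(\pi e)-\log\det S
   -\sum_{\rho\in\Sigma(1)}\varphi(\mu_\rho)$.
\end{proposition}

\begin{proof}
Take $f_\rho(t)=\exp\big(-|\Gamma(1+1/q)\,t|^q\big)$, with $q=4$ if
$\mu_\rho\le1/2$ and $q=3$ otherwise. These functions satisfy the
assumptions of Lemma~\ref{lem-soft}. Let $F(u)$ denote the integrand in
that lemma.

Let $U$ be a centred Gaussian vector in $M_\R$ with covariance matrix
$\frac12S^{-1}$, and let $\gamma$ be its density. By Jensen's inequality,
\[
  \log\vol K\ge\log\EE\,\frac{F(U)}{\gamma(U)}
  \ge-\EE\log\gamma(U)+\sum_\rho\EE\log f_\rho(\langle\rho,U\rangle).
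\]
The first term on the right is the entropy of $U$, which equals
$\frac n2\log(\pi e)-\frac12\log\det S$. The Gaussian variable
$\langle\rho,U\rangle$ has variance $\mu_\rho/2$. Its fourth moment is
$\frac34\mu_\rho^2$, and its third absolute moment is
$\mu_\rho^{3/2}/\sqrt\pi$. Since
\[
  \tfrac32\,\Gamma(5/4)^4=1.0124\ldots\qquad\text{and}\qquad
  \tfrac2{\sqrt\pi}\,\Gamma(4/3)^3=0.8034\ldots,
\]
we obtain $-2\,\EE\log f_\rho(\langle\rho,U\rangle)\le\varphi(\mu_\rho)$.
\end{proof}

\begin{example}\label{ex-3}
For the pentagon, the right hand side in Proposition~\ref{prop-volume} is
$1.3869\ldots$, which gives $\vol K>2$. In fact, $K$ is a hexagon of area
$3$ with seven lattice points.
\end{example}

\subsection{Every facet contributes}

For $0<\mu\le1$ we define
\begin{equation}\label{eq-Phi}
  \Phi(\mu,p,\Lambda):=
   \mu\Big(\Lambda+(1-p)\big(\varepsilon(\mu)-\log\mu\big)\Big)
   +\varphi(\mu)-1.924\,\mu-0.22\,p .
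\end{equation}
The last two terms distribute the quantity $n\log(\pi e)$ among the
facets. This is possible because both the $\mu_\rho$ and the $p_\rho$ add
up to $n$.

\begin{theorem}\label{thm-volume}
Every monotone polytope with $r$ facets satisfies $\vol K>e^{r/400}$.
\end{theorem}

\begin{proof}
We have $\log(\pi e)=2.1447\ldots$, so \eqref{eq-sum-p} and
\eqref{eq-sum-mu} imply
\[
  n\log(\pi e)\ge2.144\,n=\sum_\rho\big(1.924\,\mu_\rho+0.22\,p_\rho\big).
\]
Inserting this and \eqref{eq-gram} into Proposition~\ref{prop-volume}, we
find
\[
  2\log\vol K\ge-\sum_{\rho\in\Sigma(1)}\Phi(\mu_\rho,p_\rho,\Lambda_\rho).
\]
By Corollary~\ref{cor-third} and Proposition~\ref{prop-slopes}, each
triple $(\mu_\rho,p_\rho,\Lambda_\rho)$ satisfies the assumptions of
Lemma~\ref{lem-Phi} below. That lemma says that each of the $r$ values of
$\Phi$ is less than $-1/200$.
\end{proof}

\section{From volume to lattice points}\label{sec-points}

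It remains to extract symmetric points from Theorem~\ref{thm-volume}. We
use Blichfeldt's averaging principle \cite{Blichfeldt}.

\begin{lemma}\label{lem-T}
For each integer $j\ge1$ there is a finite set $T\subset M$ with
\[
  \#T>\Big(\frac{j+1}2\Big)^ne^{r/400}
  \qquad\text{and}\qquad T-T\subset jK .
\]
In particular, the values of each $\rho\in\Sigma(1)$ on $T$ lie among
$j+1$ consecutive integers.
\end{lemma}

\begin{proof}
Let $C=\innt\big(\frac{j+1}2K\big)$. The average of $\#(M\cap(t+C))$ over
$t\in M_\R/M$ equals $\vol C$. So some $T=M\cap(t+C)$ has at least $\vol C$
elements. For $u,u'\in T$, the integer $\langle\rho,u-u'\rangle$ has
absolute value less than $j+1$, hence at most $j$.
\end{proof}

\subsection{Counting symmetric points}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The bound on the volume is Theorem~\ref{thm-volume}. Take $T$ as in
Lemma~\ref{lem-T} with $j=1$, so that $T-T\subset\cE(P)$. Let $u_0$ be the
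smallest element of $T$ in some lexicographic order. The points
$\pm(u-u_0)$ with $u\in T$ form a subset of $\cE(P)$ with $2\,\#T-1$
elements, and $\#T\ge\lceil e^{r/400}\rceil\ge2$.
\end{proof}

\begin{corollary}
The sequence $E_{\min}(n)^{1/n}$ converges to a limit in the interval
$[e^{1/400},\,9^{1/3}]$.
\end{corollary}

\begin{proof}
Since $\cE(P\times P')=\cE(P)\times\cE(P')$, the sequence $E_{\min}$ is
submultiplicative, and the limit exists by Fekete's lemma. The lower bound
follows from Theorem~\ref{thm-main}. The upper bound is the result of
\cite{CPS} quoted in the introduction.
\end{proof}

\begin{corollary}
Every toric Fano manifold of positive dimension carries two nonzero,
reduced, torus invariant divisors that are linearly equivalent and have no
common component.
\end{corollary}

\begin{proof}
For $0\ne u\in\cE(P)$, the character $u$ has the divisor
$\sum_\rho\langle\rho,u\rangle D_\rho$, with coefficients in
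$\{-1,0,1\}$. Take its zeros and its poles. Both are nonzero, since the
variety is complete.
\end{proof}

\subsection{Part of a basis}

We need the Sauer--Shelah lemma \cite{Sauer,Shelah}: if
$T\subset\{0,1\}^n$ has more than $\sum_{i\le k}\binom ni$ elements, then
$T$ projects onto $\{0,1\}^J$ for some set $J$ of $k+1$ coordinates.

\begin{proof}[Proof of Theorem~\ref{thm-basis}]
\ref{item-basis}
Take $T$ as in Lemma~\ref{lem-T} with $j=1$, and fix a vertex $w$. The
coordinate functions of the basis $u_1^w,\dots,u_n^w$ belong to
$\Sigma(1)$. After a lattice translation we may thus assume that
$T\subset\{0,1\}^n$. For $\alpha=1/4000$ we have
$\alpha\log(e/\alpha)=0.0023\ldots<1/400$, and hence
\[
  \sum_{i\le\alpha n}\binom ni\le(e/\alpha)^{\alpha n}<e^{n/400}<\#T .
\]
So $T$ projects onto $\{0,1\}^J$ for some $J$ with $\#J>n/4000$.

For each $i\in J$ we can therefore choose $v_i\in T-T\subset\cE(P)$ whose
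$i$-th coordinate is one and whose other coordinates in $J$ vanish.
Replace $u_i^w$ by $v_i$ for all $i\in J$. The transition matrix is block
triangular with identity blocks on the diagonal, so we again have a basis
of $M$. In the dual coordinates on $N_\R$, the smooth Fano polytope
$\conv\Sigma(1)$ satisfies $|x_i|\le1$ for all $i\in J$.

\ref{item-dilate}
Let $L$ be the span of $M\cap jK$ and put $d=\dim L$. The set $T$ from
Lemma~\ref{lem-T} lies in a translate of $L$. Choose $d$ normals whose
restrictions to $L$ are linearly independent. They separate the points of
$T$, and each takes at most $j+1$ values there. Thus
$(j+1)^d\ge\#T>\big(\frac{j+1}2\big)^n$, which is the claim.
\end{proof}

\section{Numerical aspects}\label{sec-numerics}

Here we prove the two elementary lemmas that were postponed. They do not
refer to polytopes or to any of the results above. In both, an infinite
family of inequalities is reduced to a few evaluations.

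\subsection{Two admissible tuples}

\begin{lemma}\label{lem-admissible}
The following tuples $(A,B,c,\beta,\eta)$ are admissible:
\[
  \mathrm{I}=(1.74,\ 0.44,\ 3,\ 1.15,\ 0.16),\qquad
  \mathrm{II}=(1.14,\ 1.09,\ 7,\ 2,\ 0.115).
\]
\end{lemma}

\begin{proof}
We go through Definition~\ref{def-admissible}. The left hand side of
\ref{adm-1} is $0.4319\ldots$ for I and $1.0887\ldots$ for II, as required.

For \ref{adm-2}, put $Y=y+\beta$. The right hand side minus the left hand
side is
\[
  \omega(y)=B+1+(y-1)\Big(\eta+\frac{2.55}{Y}\Big)-2\log Y-Y^{-2}.
\]
Its derivative has the same sign as
\[
  \psi(y):=Y^3\omega'(y)=\eta Y^3-2Y^2+2.55\,(\beta+1)\,Y+2 .
\]
This cubic in $Y$ is positive at $Y=0$, and it has at most two positive
roots by Descartes' rule of signs. Suppose that $\psi(y_0)<0<\psi(y_0+1)$
for some integer $y_0\ge2$. Then, for $Y>0$, the function $\omega$ first
increases, then decreases, and finally increases from a point between
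$y_0$ and $y_0+1$ on. So its minimum over the integers $y\ge2$ is attained
at $2$, $y_0$, or $y_0+1$. The rounded values are:
\[
\begin{array}{c|c|cc|ccc}
\toprule
 & y_0 & \psi(y_0) & \psi(y_0+1) & \omega(2) & \omega(y_0) & \omega(y_0+1)\\
\midrule
\mathrm{I}  & 6 & -2.561 & 0.452 & 0.0139 & 0.0694 & 0.0662\\
\mathrm{II} & 9 & -2.785 & 4.520 & 0.0074 & 0.0605 & 0.0607\\
\bottomrule
\end{array}
\]

Finally, let $\tau(a)$ be the left hand side of \ref{adm-3}. Each of its
three summands decreases for real $a\ge4$. This is clear for the first
one, and for the second it follows from $1+\beta\le3$. For the third, note
that $(a^2+a)/c\ge20/7>e$. Hence $g\big((a^2+a)/c\big)>2$, while
$a\frac{d}{da}\,g\big((a^2+a)/c\big)=(2a+1)/(a+1)<2$. So it suffices to
check $a\le4$:
\[
\begin{array}{c|cccc|c}
\toprule
 & \tau(1) & \tau(2) & \tau(3) & \tau(4) & A\\
\midrule
\mathrm{I}  & 1.7370 & 1.7372 & 1.5637 & 1.4047 & 1.74\\
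\mathrm{II} & 1.1007 & 1.1336 & 1.1363 & 1.0734 & 1.14\\
\bottomrule
\end{array}
\]
This completes the verification.
\end{proof}

\subsection{The contribution of a facet}

\begin{lemma}\label{lem-Phi}
Suppose that $0<\mu\le1$, that $1/3\le p\le1$, and that
\[
  \Lambda\le\min\{0.44+1.3\,p,\ 1.09+0.05\,p\}.
\]
Then the function \eqref{eq-Phi} satisfies $\Phi(\mu,p,\Lambda)<-1/200$.
\end{lemma}

\begin{proof}
For fixed $\mu$, the function $\Phi$ is affine in $(p,\Lambda)$ and
increasing in $\Lambda$. The two bounds on $\Lambda$ agree at $p=0.52$.
Hence it suffices to treat the three corners
\[
  (p,\Lambda)=\big(\tfrac13,\ \tfrac{131}{150}\big),\qquad
  (0.52,\ 1.116),\qquad(1,\ 1.14).
\]
At each corner we regard $\Phi$ as a function of $\mu$. We will use that
\begin{equation}\label{eq-max}
  -b\,\mu\log\mu-s\mu\le b\,e^{-1-s/b}
  \qquad\text{for all } b,\mu>0 \text{ and } s\in\R.
\end{equation}

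\emph{The corner $p=1$.}
Since $\varphi(\mu)\le0.804\,\mu$, we have
$\Phi=\varphi(\mu)-0.784\,\mu-0.22\le-0.2$.

\smallskip
\emph{The corner $p=0.52$.}
For $\mu\le1/2$,
\[
  \Phi=-0.48\,\mu\log\mu+1.013\,\mu^2-0.76\,\mu-0.1144 .
\]
Estimate $1.013\,\mu^2\le0.5065\,\mu$ and apply \eqref{eq-max} with
$s=0.2535$. This gives $\Phi\le0.1042-0.1144<-0.01$. For $\mu>1/2$,
\[
  \Phi=-0.48\,\mu\log\mu+0.804\,\mu^{3/2}-0.7\,\mu-0.1144 .
\]
This expression equals $-0.0137\ldots$ at $\mu=1/2$ and $-0.0104$ at
$\mu=1$. Its second derivative $-0.48/\mu+0.603/\sqrt\mu$ increases on
$[1/2,1]$, and it exceeds $-0.11$ at $\mu=1/2$. So the expression lies at
most $0.11/32$ above its chord, and $\Phi\le-0.0104+0.11/32<-0.006$.

\smallskip
\emph{The corner $p=1/3$.}
For $\mu\le1/2$,
\[
  \Phi=-\tfrac23\,\mu\log\mu+1.013\,\mu^2-0.984\,\mu-\tfrac{11}{150}.
\]
The derivative $-\frac23(1+\log\mu)+2.026\,\mu-0.984$ is convex. It equals
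$-0.011\ldots$ at $\mu=1/8$ and $-0.175\ldots$ at $\mu=1/2$. Thus $\Phi$
decreases on $[1/8,1/2]$, and we may assume $\mu\le1/8$. Then
$1.013\,\mu^2\le0.127\,\mu$, and \eqref{eq-max} with $s=0.857$ gives
\[
  \Phi\le\tfrac23\,e^{-2.2855}-\tfrac{11}{150}<0.0679-0.0733<-0.005 .
\]
For $\mu>1/2$,
\[
  \Phi\le-\tfrac23\,\mu\log\mu+0.804\,\mu^{3/2}-0.9\,\mu-\tfrac{11}{150}.
\]
The right hand side is concave for $\mu\le1$, because $0.603<2/3$. At
$\mu=1/2$ its value is $-0.0080\ldots$ and its derivative is
$-0.25\ldots$ Hence $\Phi<-0.008$ in this last case.
\end{proof}

\end{document}
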